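\documentclass[12pt]{article}
\usepackage[mathcal]{euscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\co{\colon\thinspace}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{{\mathcal{C}\mathrm{at}}}
\newcommand{\Arr}{{\mathcal{A}\mathrm{rr}}}
\newcommand{\Fact}{{\mathcal{F}\mathrm{act}}}

\title{The invertibility hypothesis by a retract argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Lawson proved that the invertibility hypothesis is redundant among
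  Lurie's axioms for an excellent model category. His proof passes
  through cubical sets to a theorem of Dwyer and Kan on simplicial
  categories. We give a short direct proof from the pushout-product
  axiom and the Yoneda lemma. It works in any monoidal model category
  with cofibrant unit, and shows that the localization in question is
  an acyclic cofibration on each mapping object.
\end{abstract}

A morphism in a category enriched over a monoidal model category $\Ss$
can be invertible strictly, or only up to homotopy. The homotopy theory
of simplicial categories, differential graded categories, and their
relatives depends on being able to compare these two notions.

Lurie isolated such a comparison as the \emph{invertibility hypothesis}
\cite[A.3.2.12]{lurie}. It concerns a morphism $f$ of an $\Ss$-category
$\C$ that is invertible up to homotopy and is classified by a
cofibration, and it demands that adjoining a strict inverse give a weak
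equivalence $\C \to \C\langle f^{-1}\rangle$. This is the last of his
five axioms for an excellent model category, and he uses it to identify
the fibrant objects in his model structure on the category $\Cat_\Ss$
of small $\Ss$-categories \cite[A.3.2.24]{lurie}.

For simplicial sets the hypothesis is due to Dwyer and Kan \cite{dk},
and further cases follow from work of Dundas \cite{dundas} and To\"en
\cite{toen}. Berger and Moerdijk established one of its consequences,
the coherence of homotopy equivalences, for a large class of $\Ss$
\cite[\S 2]{bm-enriched}. Lawson \cite{lawson} then showed that the
hypothesis follows from Lurie's other axioms. He deduces the cubical
case from the simplicial one, using Cisinski's model structure on
cubical sets \cite{cisinski} and a computation with the James
construction. He then moves to $\Ss$ along a monoidal Quillen functor
and concludes by left properness of $\Cat_\Ss$.

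We will prove the following form of his theorem.

\begin{thm}
  \label{thm:main}
  Suppose $\Ss$ is a monoidal model category with cofibrant unit, $\C$
  is a small $\Ss$-category, and $[1]_\Ss \to \C$ is a cofibration
  classifying a morphism $f$ that is invertible in the homotopy
  category $h\C$. Then $\C \to \C\langle f^{-1}\rangle$ is bijective on
  objects and is an acyclic cofibration on each mapping object.

  In particular, the invertibility hypothesis holds in every
  combinatorial monoidal model category whose objects are all cofibrant
  and whose weak equivalences are closed under filtered colimits.
\end{thm}

The second paragraph is the main theorem of \cite{lawson}. Its extra
assumptions are those under which Lurie constructs his model structure,
and our argument does not need them: cofibrations of $\Ss$-categories
can be defined by a lifting property (see \S\ref{sec:modules}). The
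monoidal structure need not be symmetric.

The idea is to work with one representable functor at a time. Because
$[1]_\Ss \to \C$ is a cofibration, any map between enriched functors
$\C \to \Ss$ can be factored, objectwise in either of the two model
category senses, with the factorization over $f$ \emph{prescribed in
advance}. We use this twice. Prescribing that $f$ act on the middle
term by a cofibration shows that composition with $f$ is a cofibration.
Prescribing that $f$ act by an identity map makes the middle term a
functor on $\C\langle f^{-1}\rangle$, and this proves the theorem. Both
times the Yoneda lemma exhibits the map of interest as a retract.

The factorizations come from a known technique: transferring algebraic
structure by lifting against endomorphism objects of diagrams. It is
due to Rezk \cite{rezk} and to Berger and Moerdijk
\cite[Theorem 3.5]{bm-operads} for operads, and was extended to props
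by Fresse \cite{fresse}. We prove the version we need; our contribution
is its application to localization. No case of the invertibility
hypothesis is assumed, so the simplicial case is reproved along with
the others. On the other hand, Lawson's route yields a universal
property of cubical sets and an explicit cofibrant model for the free
isomorphism, and ours gives neither.

\section{Factorizations}
\label{sec:factorizations}

Throughout, $\Ss$ is a monoidal model category as in
\cite[A.3.1.2]{lurie}: the tensor product is closed on both sides, it
satisfies the pushout-product axiom, and its unit $\I$ is cofibrant.
Let $[X,-]$ be the right adjoint of $- \otimes X$. Composition in an
$\Ss$-category is written
$\Map(b,c) \otimes \Map(a,b) \to \Map(a,c)$, and a \emph{morphism}
$a \to b$ is a map $\I \to \Map(a,b)$.

Let $(\LL,\RR)$ stand for either of the pairs
\[
  (\text{cofibrations},\ \text{acyclic fibrations}), \qquad
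  (\text{acyclic cofibrations},\ \text{fibrations}).
\]
We will use three large $\Ss$-categories.
\begin{itemize}
\item The first is $\Ss$ itself, with mapping objects $[X,X']$.
\item The objects of $\Arr$ are the maps $u\co X \to Y$ in $\Ss$, and
  \[
    \Map_\Arr(u,u') = [X,X'] \times_{[X,Y']} [Y,Y'].
  \]
\item The objects of $\Fact$ are the diagrams
  $X \xrightarrow{s} Z \xrightarrow{p} Y$ with $s \in \LL$ and
  $p \in \RR$, and
  \[
    \Map_\Fact\big((s,p),(s',p')\big)
    = [X,X'] \times_{[X,Z']} [Z,Z'] \times_{[Z,Y']} [Y,Y'].
  \]
\end{itemize}
In each case a map $K \to \Map(E,E')$ is the same as a map of diagrams
$K \otimes E \to E'$, and composition is componentwise. Forgetting the
middle component is an enriched functor $\pi\co \Fact \to \Arr$ with
$\pi(s,p) = ps$.

\begin{prop}
  \label{prop:fact}
  The functor $\pi$ is surjective on objects and is an acyclic
  fibration on each mapping object.
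\end{prop}

\begin{proof}
  Surjectivity is the factorization axiom in $\Ss$. The formulas above
  give a pullback square
  \[
  \xymatrix{
    \Map_\Fact\big((s,p),(s',p')\big) \ar[r] \ar[d]_\pi &
    [Z,Z'] \ar[d]^{(s^*,\,p'_*)} \\
    \Map_\Arr(ps,p's') \ar[r] &
    [X,Z'] \times_{[X,Y']} [Z,Y'],
  }
  \]
  whose bottom map is induced by $s'_*\co [X,X'] \to [X,Z']$ and
  $p^*\co [Y,Y'] \to [Z,Y']$. By adjunction, lifting a cofibration $i$
  against the right-hand map is the same as lifting the
  pushout-product of $i$ and $s$ against $p'$. This is always possible,
  since the pushout-product lies in $\LL$ and $p'$ lies in $\RR$. So
  the right-hand map is an acyclic fibration, and so is its pullback.
\end{proof}

\section{Enriched categories and modules}
\label{sec:modules}

We keep Lurie's notation for some small $\Ss$-categories.
\begin{itemize}
\item Enriched functors out of $[0]_\Ss$ classify objects.
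\item For $K \in \Ss$, enriched functors out of $[1]_K$ classify pairs
  of objects $x,y$ with a map $K \to \Map(x,y)$. Thus
  $[1]_\Ss = [1]_\I$ classifies morphisms.
\item The category $[1]_{\tilde\Ss}$ has two objects, and all four of
  its mapping objects are $\I$. It classifies isomorphisms.
\end{itemize}

\begin{defn}
  \label{def:cof}
  A map in $\Cat_\Ss$ is a \emph{cofibration} if it has the left
  lifting property against all maps that are surjective on objects and
  are acyclic fibrations on mapping objects.
\end{defn}

These are the cofibrations of Lurie's model structure
\cite[A.3.2.4]{lurie} whenever that is defined. Indeed, his
cofibrations are generated by $\emptyset \to [0]_\Ss$ and the maps
$[1]_K \to [1]_{K'}$ for $K \to K'$ a cofibration, and the right
lifting properties against these are the two conditions in
Definition~\ref{def:cof}.

A \emph{$\C$-module} is an enriched functor $M\co \C \to \Ss$, that is,
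a family of objects $M(c)$ with an associative and unital action
$\Map_\C(b,c) \otimes M(b) \to M(c)$. A map of modules is a family of
maps commuting with the actions. An enriched functor $\C \to \Arr$ is
therefore a map of $\C$-modules, and an enriched functor $\C \to \Fact$
is a pair of maps of $\C$-modules $M \to Z \to N$, the first objectwise
in $\LL$ and the second objectwise in $\RR$.

\begin{lem}
  \label{lem:extend}
  Suppose $f\co x \to y$ is classified by a cofibration
  $[1]_\Ss \to \C$ and $u\co M \to N$ is a map of $\C$-modules. Let
  \[
  \xymatrix{
    M(x) \ar[r] \ar[d]_{M(f)} & V \ar[r] \ar[d]^k &
    N(x) \ar[d]^{N(f)} \\
    M(y) \ar[r] & W \ar[r] & N(y)
  }
  \]
  be a commutative diagram in $\Ss$ whose rows are
  $(\LL,\RR)$-factorizations of $u_x$ and $u_y$. Then $u$ factors into
  maps of $\C$-modules $M \xrightarrow{s} Z \xrightarrow{p} N$, with
  $s$ objectwise in $\LL$, $p$ objectwise in $\RR$, and $Z(f) = k$.
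\end{lem}

\begin{proof}
  The given data form a commutative square
  \[
  \xymatrix{
    [1]_\Ss \ar[r] \ar[d]_f & \Fact \ar[d]^\pi \\
    \C \ar[r]_-u \ar@{.>}[ur] & \Arr,
  }
  \]
  and a lift is a factorization of the required kind. It exists by
  Proposition~\ref{prop:fact} and Definition~\ref{def:cof}. (To make
  the right-hand column small, replace $\Arr$ by its full subcategory
  on the maps $u_c$, and $\Fact$ by its full subcategory on the two
  given rows and one chosen factorization of each $u_c$.)
\end{proof}

We will apply this to the representable modules $\Map_\C(a,-)$. The
Yoneda lemma says that evaluation at $\id_a$ is a bijection from module
maps $\Map_\C(a,-) \to Z$ to maps $z\co \I \to Z(a)$. Its inverse sends
$z$ to the composites
\[
  \Map_\C(a,c) \cong \Map_\C(a,c) \otimes \I
  \xrightarrow{1 \otimes z} \Map_\C(a,c) \otimes Z(a) \to Z(c),
\]
and involves no symmetry of the tensor product.

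\begin{prop}
  \label{prop:cof}
  If $f\co x \to y$ is classified by a cofibration $[1]_\Ss \to \C$,
  then $f_*\co \Map_\C(a,x) \to \Map_\C(a,y)$ is a cofibration for
  every object $a$.
\end{prop}

\begin{proof}
  Put $M = \Map_\C(a,-)$, so that $f_* = M(f)$. Choose an acyclic
  fibration $V \to M(x)$ with $V$ cofibrant, and factor the composite
  $V \to M(x) \to M(y)$ as a cofibration $k\co V \to W$ followed by an
  acyclic fibration. Each row of
  \[
  \xymatrix{
    \emptyset \ar[r] \ar[d] & V \ar[r] \ar[d]^k &
    M(x) \ar[d]^{M(f)} \\
    \emptyset \ar[r] & W \ar[r] & M(y)
  }
  \]
  is then a cofibration followed by an acyclic fibration. Apply
  Lemma~\ref{lem:extend} to the map $\emptyset \to M$ from the module
  whose values are all initial. We get an objectwise acyclic fibration
  $p\co Z \to M$ with $Z(f) = k$.

  As $\I$ is cofibrant, $\id_a\co \I \to M(a)$ lifts to $Z(a)$. By the
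  Yoneda lemma this lift determines a module map $t\co M \to Z$ with
  $pt = \id_M$. Hence $M(f)$ is a retract of the cofibration $Z(f)$.
\end{proof}

\section{The invertibility hypothesis}
\label{sec:invertibility}

The homotopy category $h\Ss$ is monoidal under the derived tensor
product \cite[\S 4.3]{hovey}, and the functor $\Ss \to h\Ss$ is lax
monoidal. An $\Ss$-category $\C$ thus has a homotopy category $h\C$,
with morphism sets $\Hom_{h\Ss}(\I,\Map_\C(b,c))$, and the action on a
$\C$-module $M$ makes it into a functor $h\C \to h\Ss$. In particular,
if $f$ is invertible in $h\C$ then $M(f)$ is invertible in $h\Ss$, and
so is a weak equivalence. An enriched functor is a \emph{weak
equivalence} if it is one on each mapping object and induces an
equivalence of homotopy categories.

\begin{defn}[{\cite[A.3.2.12]{lurie}}]
  For a morphism $f$ of $\C$, define $\C\langle f^{-1}\rangle$ by the
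  following pushout in $\Cat_\Ss$ (which is cocomplete \cite{bcsw}):
  \[
  \xymatrix{
    [1]_\Ss \ar[r]^-f \ar[d] & \C \ar[d]^j \\
    [1]_{\tilde\Ss} \ar[r] & \C\langle f^{-1}\rangle.
  }
  \]
  The \emph{invertibility hypothesis} is the statement that $j$ is a
  weak equivalence whenever the top map is a cofibration and $f$ is
  invertible in $h\C$.
\end{defn}

We need only two formal properties of this pushout. First, $j$ is
bijective on objects. This is because the object set functor preserves
pushouts: it has a right adjoint, which equips a set with terminal
mapping objects. Second, an enriched functor out of $\C$ that sends $f$
to an isomorphism extends uniquely along $j$. The target may be large,
since only a small full subcategory of it is involved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $f\co x \to y$ and $\D = \C\langle f^{-1}\rangle$, and identify
  the objects of $\D$ with those of $\C$. Fix an object $a$ and put
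  \[
    M = \Map_\C(a,-), \qquad N = \Map_\D(a,-).
  \]
  Regarding $\D$-modules as $\C$-modules by restriction, $j$ gives a
  map of $\C$-modules $u\co M \to N$. We must show that each $u_c$ is
  an acyclic cofibration.

  The map $N(f)$ is an isomorphism. The map $M(f)$ is a weak
  equivalence because $f$ is invertible in $h\C$, and a cofibration by
  Proposition~\ref{prop:cof}. Factor $u_y$ as an acyclic cofibration
  $i\co M(y) \to W$ followed by a fibration $q\co W \to N(y)$. Both
  rows of the commutative diagram
  \[
  \xymatrix@C=5em{
    M(x) \ar[r]^-{i \circ M(f)} \ar[d]_{M(f)} &
    W \ar[r]^-{N(f)^{-1} \circ q} \ar@{=}[d] &
    N(x) \ar[d]^{N(f)} \\
    M(y) \ar[r]_-i & W \ar[r]_-q & N(y)
  }
  \]
  then consist of an acyclic cofibration followed by a fibration, and
  the top row has composite $N(f)^{-1} u_y M(f) = u_x$. By
  Lemma~\ref{lem:extend}, $u$ factors into maps of $\C$-modules
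  \[
    M \xrightarrow{\ s\ } Z \xrightarrow{\ p\ } N,
  \]
  where $s$ is an objectwise acyclic cofibration and $Z(f) = \id_W$.

  Since $Z(f)$ and $N(f)$ are isomorphisms, the functor $\C \to \Arr$
  classifying $p$ sends $f$ to an isomorphism, and so extends to $\D$.
  This makes $Z$ a $\D$-module and $p$ a map of $\D$-modules. By
  uniqueness of extensions, its target is $N$ with its original
  $\D$-module structure.

  The Yoneda lemma for $\D$ now gives a map of $\D$-modules
  $t\co N \to Z$ with $t(\id_a) = s(\id_a)$. As $u(\id_a) = \id_a$, we
  have
  \[
    tu(\id_a) = s(\id_a), \qquad pt(\id_a) = ps(\id_a) = \id_a.
  \]
  Therefore $tu = s$ by the Yoneda lemma for $\C$, and $pt = \id_N$ by
  the Yoneda lemma for $\D$. For each object $c$, the diagram
  \[
  \xymatrix{
    M(c) \ar@{=}[r] \ar[d]_{u_c} & M(c) \ar@{=}[r] \ar[d]^{s_c} &
    M(c) \ar[d]^{u_c} \\
    N(c) \ar[r]_{t_c} & Z(c) \ar[r]_{p_c} & N(c)
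  }
  \]
  exhibits $u_c$ as a retract of the acyclic cofibration $s_c$.

  This proves the first assertion. It follows that $j$ is a weak
  equivalence on mapping objects and induces an isomorphism
  $h\C \to h\D$, which proves the second.
\end{proof}

\end{document}
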